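\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}_x}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Well Posedness of \\
  NonLocal Systems of Balance Laws \\ in Several Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Colombo and Marcellini proved that systems of
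  multidimensional balance laws coupled through a convolution are
  well posed for small times. We give a short and self-contained
  proof of their theorem. A single inequality, obtained by doubling
  the variables against a kernel with polynomial decay, yields the
  convergence of approximate solutions, the total variation bound,
  uniqueness and the Lipschitz dependence on the datum. No existence,
  compactness or stability theorem for balance laws is used.
\end{abstract}

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}
  \label{eq:CP}
  \left\{
    \begin{array}{l}
      \partial_t u_i + \dv \phi_i (t,x,u_i,\theta*u)
      = \Phi_i (t,x,u_i,\theta*u)
      \\
      u_i (0,x) = \bar u_i (x)
    \end{array}
  \right.
  \qquad i = 1, \ldots, n \,,
\end{equation}
for an unknown $u = (u_1, \ldots, u_n)$ depending on $t \geq 0$ and
$x \in \R^N$. The kernel $\theta$ is an $m \times n$ matrix of
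functions of $x$, and the convolution in space
$\theta * u \in \R^m$ is the only term through which one component
acts on another.

Motivated by laser cutting and by conveyor belts, Colombo and
Marcellini~\cite[Theorem~2.2]{CM} showed that~\eqref{eq:CP} is
locally well posed in $\Lp1 \cap \Lp\infty \cap \BV$. They freeze the
convolution and solve the resulting scalar equations by Kru\v zkov's
existence theorem~\cite{Kruzkov}. A contraction is then built from
three estimates for general balance laws, taken from~\cite{CMR,LM}: a
total variation bound, a modulus of continuity in time, and the
stability with respect to flow and source.

We prove the same theorem without any of these four results. The
proof follows the quantity
\begin{equation}
  \label{eq:Q}
  Q_\epsilon (w,\tilde w)
  =
  \sum_{i=1}^n \int_{\R^N} \! \int_{\R^N}
  |w_i (x) - \tilde w_i (y)| \, K_\epsilon (x-y) \dd x \dd y
\end{equation}
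along a pair of exact or approximate solutions, where $K_\epsilon$ is
a mollifier of width $\epsilon$. When $K_\epsilon$ has compact
support, the terms containing $\nabla K_\epsilon$ are usually
controlled by a total variation bound, which has to be proved
beforehand. When $K_\epsilon$ decays like a power, we have
$(\epsilon + |z|) \, |\nabla K_\epsilon (z)| \leq C K_\epsilon (z)$,
so these terms are controlled by $Q_\epsilon$ itself. Gronwall's lemma
then applies as soon as $\epsilon$ exceeds the time integral of the
$\Lp1$ distance between the two solutions. Comparing a solution with
itself bounds its total variation. Comparing two solutions gives
stability. Comparing two approximate solutions shows that they form a
Cauchy family.

Several works treat related problems. For $\Phi \equiv 0$, existence
was obtained in~\cite{ACG} from a Lax--Friedrichs scheme. Uniqueness
and error estimates for classes of such systems are
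in~\cite{AHV,BF}. Scalar equations with rougher kernels are solved by
vanishing viscosity in~\cite{Chodron}. In all these papers, a total
variation bound on the approximate solutions is established as a
separate step. The dependence of the solution to~\eqref{eq:CP} on
$\phi$ and $\Phi$ is studied in~\cite{Marcellini}.

The ingredients used below have a history of their own. The doubling
of variables is due to Kru\v zkov~\cite{Kruzkov}, and its use with a
positive $\epsilon$ to estimate approximation errors is due to
Kuznetsov~\cite{Kuznetsov}. The closest precedent is the work of Ben
Belgacem and Jabin~\cite{BJ1,BJ2}. They propagate
$Q_\epsilon (u,u)$, with a power-like kernel, to get compactness for
nonlinear continuity equations and for their discretizations. Tying a
small scale to the distance between two vector fields is an idea of
Crippa and De Lellis~\cite{CDL}. Our approximate solutions come from a
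semidiscrete Lax--Friedrichs scheme, whose entropy inequality follows
from monotonicity as in~\cite{CrandallMajda}. The contribution of this
note is to combine these ideas in one estimate that carries the whole
proof.

Section~\ref{sec:AR} states the theorem and Section~\ref{sec:TD}
proves it.

\section{Analytic Results}
\label{sec:AR}

Fix $\hat T > 0$. Let $\hat I = [0,\hat T]$ and, for $U>0$, let
$\mathcal{U}_U = [-U,U]$ and
$\mathcal{D}_U = \hat I \times \R^N \times \mathcal{U}_U \times
\mathcal{U}_U^m$. The last argument of $\phi$ and $\Phi$ is called
$A$. For $w \colon \R^N \to \R^n$ we write
\[
  \norm{w}_1 = \sum_i \norm{w_i}_{\Lp1 (\R^N)} , \qquad
  \norm{w}_\infty = \max_i \norm{w_i}_{\Lp\infty (\R^N)} , \qquad
  \tv (w) = \sum_i \tv (w_i) \,.
\]
We abbreviate $\Ck0 ([0,T]; \Lp1 (\R^N;\R^n))$ to $X_T$ and set
$\sgn 0 = 0$.

As in~\cite[Definition~2.1]{CM}, each component of a solution is
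required to be a Kru\v zkov solution~\cite[Definition~1]{Kruzkov} of
its own equation, with $\theta * u$ regarded as given. For maps in
$X_T$ this reads as follows.

\begin{definition}
  \label{def:sol}
  A map $u \in X_T$ solves~\eqref{eq:CP} on $[0,T]$ if it is bounded,
  $u (0) = \bar u$ and, with
  $f_i (t,x,\xi) = \phi_i (t,x,\xi,(\theta*u) (t,x))$ and
  $F_i (t,x,\xi) = \Phi_i (t,x,\xi,(\theta*u) (t,x))$,
  \begin{multline}
    \label{eq:Kr}
    \int_0^T \!\! \int_{\R^N}
    \Big\{
    |u_i - k| \, \partial_t \psi
    + \sgn (u_i-k)
    \big( f_i (t,x,u_i) - f_i (t,x,k) \big) \cdot \nabla_x \psi
    \\
    + \sgn (u_i-k)
    \big( F_i (t,x,u_i) - (\dv f_i) (t,x,k) \big) \, \psi
    \Big\} \dd x \dd t \geq 0
  \end{multline}
  for all $i$, all $k \in \R$ and all non negative
  $\psi \in \mathbf{C}_c^\infty (\left]0,T\right[ \times \R^N)$.
\end{definition}

\begin{theorem}
  \label{thm:main}
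  Suppose that for every $U>0$ there is an integrable Borel function
  $\lambda_U = \lambda_U (t,x)$ on $\hat I \times \R^N$ such that:
  \begin{description}
  \item[($\boldsymbol{\phi}$)]
    $\phi \in (\Ck2 \cap \mathbf{W}^{2,\infty}) (\mathcal{D}_U;
    \R^{n\times N})$, and $|\dv \phi|$, $|\nabla_x \dv \phi|$,
    $|\nabla_A \phi|$ are at most $\lambda_U$ on $\mathcal{D}_U$;
  \item[($\boldsymbol{\Phi}$)]
    $\Phi \in (\Ck1 \cap \mathbf{W}^{1,\infty}) (\mathcal{D}_U;
    \R^n)$, and $|\Phi|$, $|\nabla_x \Phi|$ are at most $\lambda_U$
    on $\mathcal{D}_U$;
  \item[($\boldsymbol{\theta}$)]
    $\theta \in \mathbf{C}_c^2 (\R^N; \R^{m\times n})$.
  \end{description}
  Then, to every $\bar{\mathcal{C}} > 0$ there correspond
  $T_* \in \left]0,\hat T\right]$ and $\mathcal{C}, \mathcal{L} > 0$
  with the following properties. For each datum $\bar u$ with
  \begin{equation}
    \label{eq:datum}
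    \norm{\bar u_i}_{\Lp1} \leq \bar{\mathcal{C}} \,, \qquad
    \norm{\bar u_i}_{\Lp\infty} \leq \bar{\mathcal{C}} \,, \qquad
    \tv (\bar u_i) \leq \bar{\mathcal{C}} \,, \qquad i = 1, \ldots, n \,,
  \end{equation}
  problem~\eqref{eq:CP} has exactly one solution $u \in X_{T_*}$, and
  \[
    \norm{u (t)}_1 \leq \mathcal{C} \,, \qquad
    \norm{u (t)}_\infty \leq \mathcal{C} \,, \qquad
    \tv (u (t)) \leq \mathcal{C}
    \qquad \mbox{ for all } t \in [0,T_*] \,.
  \]
  If $v$ is the solution issuing from a second datum $\bar v$
  satisfying~\eqref{eq:datum}, then
  \[
    \norm{u (t) - v (t)}_1 \leq \mathcal{L} \, \norm{\bar u - \bar v}_1
    \qquad \mbox{ for all } t \in [0,T_*] \,.
  \]
\end{theorem}

This statement contains~\cite[Theorem~2.2]{CM}. There, the bounds
in~\textbf{($\boldsymbol{\phi}$)} and~\textbf{($\boldsymbol{\Phi}$)}
are expressed through one continuous and integrable function
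$\lambda (t,x,U)$. One can then take
$\lambda_U = \lambda (\cdot,\cdot,U')$ for any $U' \geq U$ at which
this section is integrable, and almost every $U'$ will do. The further
bounds by $\lambda$ on $\nabla_x \phi$, $\nabla_x \nabla_A \phi$ and
$\nabla_A^2 \phi$ assumed in~\cite{CM} are not needed. Note that
uniqueness holds among all solutions in $X_{T_*}$, with no condition
on their total variation. In general one cannot expect $T_* = \hat T$,
see~\cite[Section~2]{CM}.

\section{Technical Details}
\label{sec:TD}

Step~\textbf{1} collects the bounds on the coefficients.
Step~\textbf{2} embeds~\eqref{eq:Kr} in a family of inequalities
depending on a mesh size $h \geq 0$, whose solutions we call
$h$-solutions. The main estimate~\eqref{eq:key}, which compares two of
them, is proved in Step~\textbf{3} and exploited in
Step~\textbf{4}. For $h>0$, an $h$-solution is obtained in
Step~\textbf{5} from an ordinary differential equation in $\Lp1$.
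Steps~\textbf{6} and~\textbf{7} let $h \to 0$ and conclude.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In Steps~\textbf{1}--\textbf{4}, $U$ and $R$ are arbitrary positive
  numbers. The letter $C$ stands for constants that depend only on
  $U$, $R$ and the quantities in the hypotheses. In particular, they
  do not depend on $h$, $h'$, $\epsilon$. We work on one component at
  a time and drop the index $i$ from the coefficients.

  \paragraph{1: The Coefficients.}
  Given $w \in (\Lp1 \cap \Lp\infty) (\R^N;\R^n)$, put
  $A = \theta * w$ and
  \[
    a^w (t,x,\xi) = \partial_u \phi_i \,, \qquad
    S^w (t,x,\xi)
    = \Phi_i - \dv \phi_i
    - \sum_{l=1}^m \partial_{A_l} \phi_i \cdot \nabla A_l (x) \,,
  \]
  where $\Phi_i$ and the partial derivatives of $\phi_i$ are evaluated
  at $(t,x,\xi,A (x))$. Formally, \eqref{eq:CP} reads
  $\partial_t u_i + a^u \cdot \nabla_x u_i = S^u$. With
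  $\Theta = |\theta| + |\nabla\theta| + |\nabla^2\theta|$ we have
  \begin{equation}
    \label{eq:conv}
    |A| + |\nabla A| + |\nabla^2 A| \leq \Theta * |w| \,,
    \qquad
    \norm{\Theta * |w|}_{\Lp1} + \norm{\Theta * |w|}_{\Lp\infty}
    \leq C \norm{w}_1 .
  \end{equation}
  There exist $L>0$ and $\ell \in \Lp1 (\hat I \times \R^N)$,
  depending on $U$ but not on $R$, such that whenever
  $|\xi|, \norm{w}_\infty, \norm{\tilde w}_\infty \leq U$,
  \begin{align}
    \label{eq:c1}
    & |a^w|, \; |\partial_t a^w|, \; |\nabla_x a^w|, \;
      |S^w|, \; |\partial_\xi S^w| \leq L \,,
    \\
    \label{eq:c2}
    & |a^w - a^{\tilde w}|, \; |S^w - S^{\tilde w}|
      \leq L \; \Theta * |w - \tilde w| \,,
    \\
    \label{eq:c3}
    & |S^w| \leq \ell \,, \qquad
      |\nabla_x S^w| \leq \ell + L \; \Theta * |w| \,.
  \end{align}
  Indeed, $\Theta * |w|$ is bounded by some $U' \geq U$ depending only
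  on $U$ and $\theta$. On the corresponding range, $a^w$ and $S^w$ are
  $\Ck1$ functions of $(t,x,\xi,A,\nabla A)$, bounded together with
  their first derivatives. This gives~\eqref{eq:c1}
  and~\eqref{eq:c2}. Next, each summand of $S^w$ contains one of
  $\Phi_i$, $\dv \phi_i$, $\nabla_A \phi_i$. Moreover, $\nabla_x S^w$
  equals $\nabla_x \Phi_i - \nabla_x \dv \phi_i$ plus bounded
  multiples of first and second derivatives of $A$.
  Hence~\eqref{eq:c3} holds with $\ell$ a multiple of $\lambda_{U'}$.

  \paragraph{2: Exact and Approximate Solutions.}
  Let $\nu$ run over the $2N$ vectors $\pm e_1, \ldots, \pm e_N$, and
  set $b_\nu^w = (L + a^w \cdot \nu)/2$. Then
  $\sum_\nu b_\nu^w \, \nu = a^w$, and $0 \leq b^w_\nu \leq L$ for
  $|\xi|, \norm{w}_\infty \leq U$. For $h \in [0,1]$ and a smooth
  $\psi = \psi (t,x)$ define
  \begin{equation}
    \label{eq:D}
    D_h^w \psi (t,x,\xi)
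    =
    \sum_\nu \int_0^1
    \nu \cdot \nabla_x (b^w_\nu \psi) (t, x + r h \nu, \xi) \dd r \,.
  \end{equation}
  Thus $D_0^w \psi = \dv (a^w \psi)$, while for $h>0$ the $\nu$-th
  term is the difference quotient
  $[(b^w_\nu \psi) (x+h\nu) - (b^w_\nu \psi) (x)]/h$. By the Leibniz
  rule and~\eqref{eq:c1}, for $|\xi|, \norm{w}_\infty \leq U$,
  \begin{equation}
    \label{eq:cons}
    \left| D_h^w \psi - a^w \cdot \nabla_x \psi \right| (t,x,\xi)
    \leq
    C \sup_{|\zeta| \leq h}
    \left( |\psi| + h |\nabla_x \psi| + h |\nabla_x^2 \psi| \right)
    (t, x+\zeta) \,.
  \end{equation}

  Denote by $\langle p,q \rangle$ the unoriented interval with
  endpoints $p$ and $q$. We say that $u \in X_T$ is an
  \emph{$h$-solution} if $\norm{u (t)}_\infty \leq U$ and
  $\norm{u (t)}_1 \leq R$ for all $t$, and if
  \begin{equation}
    \label{eq:Eh}
    \int_0^T \!\! \int_{\R^N}
    \bigg\{
    |u_i - k| \, \partial_t \psi
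    + \int_{\langle k, u_i \rangle} D_h^{u (t)} \psi \dd \xi
    + \sgn (u_i - k) \, S^{u (t)} (t,x,u_i) \, \psi
    \bigg\} \dd x \dd t \geq 0
  \end{equation}
  for all $i$, $k$, $\psi$ as in Definition~\ref{def:sol}. For $h=0$,
  inequality~\eqref{eq:Eh} is exactly~\eqref{eq:Kr}, because
  $a^{u (t)} = \partial_\xi f_i$, $S^{u (t)} = F_i - \dv f_i$ and
  \[
    \int_{\langle k,u_i \rangle} \dv (\psi \, \partial_\xi f_i) \dd\xi
    =
    \sgn (u_i - k)
    \Big[ f_i \cdot \nabla_x \psi + \psi \dv f_i \Big]_{\xi=k}^{\xi=u_i} .
  \]
  So the $0$-solutions are the solutions to~\eqref{eq:CP} that obey
  the bounds $U$ and $R$.

  \paragraph{3: The Main Estimate.}
  In~\eqref{eq:Q}, choose
  $K_\epsilon (z) = \epsilon^{-N} K (z/\epsilon)$ with
  $K (z) = c_N (1+|z|^2)^{-N-1}$ and $\int K = 1$. Differentiating $K$
  and rescaling, we find that for all $z$ and all
  $|\zeta| \leq \epsilon$
  \begin{equation}
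    \label{eq:K}
    \begin{gathered}
      (\epsilon + |z|) \, |\nabla K_\epsilon (z)| \leq C K_\epsilon (z) \,,
      \qquad
      \int_{\R^N} |z| \, K_\epsilon (z) \dd z \leq C \epsilon \,,
      \\
      \left( K_\epsilon + \epsilon \, |\nabla K_\epsilon|
        + \epsilon^2 |\nabla^2 K_\epsilon| \right) (z+\zeta)
      \leq C K_\epsilon (z) \,.
    \end{gathered}
  \end{equation}
  Let $u$ be an $h$-solution and $v$ an $h'$-solution on $[0,T]$, and
  put $\delta (t) = \norm{u (t) - v (t)}_1$. We claim that for
  $\tau \in [0,T]$ and $\epsilon > 0$,
  \begin{equation}
    \label{eq:key}
    \epsilon \geq
    \max \Big\{ \sqrt{h}, \, \sqrt{h'}, \, \int_0^\tau \! \delta \dd t \Big\}
    \quad \Longrightarrow \quad
    Q_\epsilon \big( u (\tau), v (\tau) \big)
    \leq
    C \, \Big( Q_\epsilon \big( u (0), v (0) \big) + \epsilon \Big) .
  \end{equation}

  Take a non negative
  $\alpha \in \mathbf{C}_c^\infty (\left]0,T\right[)$ and a standard
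  mollifier $\omega_\sigma$ on $\R$, with $\sigma$ small. Let
  $\psi = \alpha (t) \, \omega_\sigma (t-s) \, K_\epsilon (x-y)$.
  Although its support in space is not compact, $\psi$ is admissible
  in~\eqref{eq:Eh}: cut it off and use dominated convergence, the
  coefficients being bounded and $K_\epsilon, \nabla K_\epsilon$
  integrable. Write~\eqref{eq:Eh} for $u$ in the variables $(t,x)$
  with $k = v_i (s,y)$, and for $v$ in the variables $(s,y)$ with
  $k = u_i (t,x)$. Integrate each inequality in the remaining
  variables and add. With $u_i = u_i (t,x)$, $v_i = v_i (s,y)$ and
  $K_\epsilon = K_\epsilon (x-y)$, we get
  \begin{equation}
    \label{eq:double}
    0 \leq \iiiint \omega_\sigma (t-s)
    \bigg\{
    \alpha' (t) \, |u_i - v_i| \, K_\epsilon
    + \alpha (t) \int_{\langle u_i, v_i \rangle} \! J \dd \xi
    + \alpha (t) \, |p (t,x) - q (s,y)| \, K_\epsilon
    \bigg\} \dd x \dd y \dd t \dd s \,.
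  \end{equation}
  Here $p (t,x) = S^{u (t)} (t,x,u_i)$ and
  $q (s,y) = S^{v (s)} (s,y,v_i)$ are integrable by~\eqref{eq:c3}, and
  \[
    J = D_h^{u (t)} \big[ K_\epsilon (\cdot - y) \big] (t,x,\xi)
    + D_{h'}^{v (s)} \big[ K_\epsilon (x - \cdot) \big] (s,y,\xi) \,.
  \]

  We first bound $J$. Since $h, h' \leq \min \{\epsilon, \epsilon^2\}$,
  from~\eqref{eq:cons} and~\eqref{eq:K} we obtain
  \[
    |J| \leq
    \big| a^{u (t)} (t,x,\xi) - a^{v (s)} (s,y,\xi) \big| \,
    |\nabla K_\epsilon| + C K_\epsilon \,.
  \]
  By~\eqref{eq:conv}--\eqref{eq:c2}, the two velocities differ by at
  most $C (|x-y| + |t-s| + \norm{u (t) - v (s)}_1)$. The first
  inequality in~\eqref{eq:K} therefore gives
  \[
    \int_{\langle u_i, v_i \rangle} |J| \dd \xi
    \leq
    C \left( 1 + \frac{|t-s| + \norm{u (t) - v (s)}_1}{\epsilon} \right)
    |u_i - v_i| \, K_\epsilon \,.
  \]
  This also shows that all terms in~\eqref{eq:double} are
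  integrable. Insert this bound in~\eqref{eq:double} and let
  $\sigma \to 0$. The limit amounts to setting $s=t$, because
  $v \in X_T$ and, by the continuity of translations in $\Lp1$,
  $\iint \omega_\sigma (t-s) \norm{q (s) - q (t)}_{\Lp1} \dd t \dd s
  \to 0$.

  We now bound the source term at $s=t$. In $S^{u (t)} (t,x,u_i)$,
  replace first $u_i$ by $v_i$, then $x$ by $y$, then $u (t)$ by
  $v (t)$. With $g = \ell (t,\cdot) + L \, \Theta * |u (t)|$,
  inequalities~\eqref{eq:c1}--\eqref{eq:c3} give
  \[
    |p (t,x) - q (t,y)|
    \leq
    L \, |u_i - v_i|
    + |x-y| \int_0^1 g \big( y + r (x-y) \big) \dd r
    + L \, \big( \Theta * |u (t) - v (t)| \big) (y) \,.
  \]
  Multiply by $K_\epsilon$ and integrate in the variables $y$ and
  $z = x-y$. By~\eqref{eq:K} and~\eqref{eq:conv}, the last two terms
  contribute at most
  $C \epsilon \, (1 + \norm{\ell (t)}_{\Lp1}) + C \delta (t)$.

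  Summing over $i$, we conclude that the continuous function
  $Q (t) = Q_\epsilon (u (t), v (t))$ satisfies, in the sense of
  distributions,
  \[
    Q' \leq \beta \, (Q + \epsilon) \,,
    \qquad \mbox{ where } \qquad
    \beta (t) =
    C \left( 1 + \norm{\ell (t)}_{\Lp1} + \frac{\delta (t)}{\epsilon} \right) .
  \]
  The condition on $\epsilon$ ensures that
  $\int_0^\tau \beta \dd t \leq C$, and Gronwall's lemma
  proves~\eqref{eq:key}.

  \paragraph{4: Stability and Total Variation.}
  Let $u$ and $v$ be as in Step~\textbf{3}, and assume also that
  $\tv (v (0)) \leq R$. The triangle inequality, \eqref{eq:K} and the
  bound $\norm{w (\cdot + z) - w}_1 \leq |z| \tv (w)$ give
  \begin{equation}
    \label{eq:tri}
    Q_\epsilon (w,\tilde w)
    \leq \norm{w - \tilde w}_1 + C \epsilon \tv (\tilde w) \,,
    \qquad
    \norm{w - \tilde w}_1
    \leq Q_\epsilon (w,\tilde w) + Q_\epsilon (\tilde w,\tilde w) \,.
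  \end{equation}
  For any $\epsilon > \sqrt h + \sqrt{h'} + \int_0^\tau \delta \dd t$,
  estimate~\eqref{eq:key} applies to both pairs $(u,v)$ and
  $(v,v)$. By~\eqref{eq:tri}, then,
  $\delta (\tau) \leq C (\delta (0) + \epsilon)$. Let $\epsilon$
  decrease to its lower bound and apply Gronwall's lemma once more:
  \begin{equation}
    \label{eq:stab}
    \sup_{t \in [0,T]} \norm{u (t) - v (t)}_1
    \leq
    C \left( \norm{u (0) - v (0)}_1 + \sqrt h + \sqrt{h'} \right) .
  \end{equation}
  If $h'=0$, then~\eqref{eq:key} applies to $(v,v)$ for every
  $\epsilon>0$ and yields
  $Q_\epsilon (v (t), v (t)) \leq C \epsilon$. Since
  $\int \nabla K_\epsilon = 0$, by~\eqref{eq:K}
  \[
    \norm{\nabla K_\epsilon * v_i (t)}_{\Lp1}
    \leq
    \iint |\nabla K_\epsilon (x-y)| \, |v_i (t,y) - v_i (t,x)| \dd x \dd y
    \leq
    \frac{C}{\epsilon} \, Q_\epsilon \big( v (t), v (t) \big)
    \leq C \,.
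  \]
  As $\epsilon \to 0$, $K_\epsilon * v_i (t) \to v_i (t)$ in $\Lp1$,
  and the lower semicontinuity of the total variation gives
  \begin{equation}
    \label{eq:TV}
    \tv (v (t)) \leq C \qquad \mbox{ for all } t \in [0,T] \,.
  \end{equation}

  \paragraph{5: Construction of $h$-Solutions.}
  Now fix $U = \bar{\mathcal{C}} + 1$, take the corresponding $L$ and
  $\ell$, and set
  \[
    T_* = \min \{ \hat T, 1/L \} \,, \qquad
    R = n \, e^N
    \big( \bar{\mathcal{C}} + \norm{\ell}_{\Lp1 (\hat I \times \R^N)} \big) .
  \]
  Let $\bar u$ satisfy~\eqref{eq:datum} and let
  $h \in \left]0,1\right]$. We solve $\partial_t u = G (t,u)$,
  $u (0) = \bar u$, where
  \[
    G_i (t,w) (x)
    =
    \frac1h \sum_\nu \int_{w_i (x)}^{w_i (x-h\nu)} b_\nu^w (t,x,\xi) \dd\xi
    + S^w \big( t,x,w_i (x) \big) .
  \]
  By Step~\textbf{1}, $G (t,\cdot)$ is $\Lp1$--Lipschitz continuous on
  $\{ w \in \Lp1 \colon \norm{w}_\infty \leq U \}$, with a constant
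  that depends on $h$ but not on $t$. Moreover,
  $|G_i (t,0)| \leq \ell (t,\cdot)$. The $\nu$-th integral in $G_i$
  equals $w_i (x-h\nu) - w_i (x)$ times a number in $[0,L]$. Hence,
  with $\mu = 2NL/h$, the quantity $\mu w_i + G_i - S^w$ is $\mu$
  times a convex combination of values of $w_i$, so that
  \[
    \norm{\mu w + G (t,w)}_\infty \leq \mu \norm{w}_\infty + L \,.
  \]
  The function $M (t) = \bar{\mathcal{C}} + L t$ solves
  $M' + \mu M = \mu M + L$ and is at most $U$ on $[0,T_*]$. Therefore
  the map
  \[
    (\mathcal{T} u) (t)
    =
    e^{-\mu t} \, \bar u
    + \int_0^t e^{-\mu (t-s)} \big( \mu \, u (s) + G (s,u (s)) \big) \dd s
  \]
  sends the closed set
  $\{ u \in X_{T_*} \colon \norm{u (t)}_\infty \leq M (t)
  \mbox{ for all } t \}$ into itself. It is a contraction for the norm
  $\sup_t e^{-\gamma t} \norm{u (t)}_1$ if $\gamma$ is large. Its
  fixed point $u = u^h$ is absolutely continuous in $t$ for a.e.~$x$,
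  and solves $\partial_t u = G (t,u)$, $u (0) = \bar u$.

  We check that $u^h$ is an $h$-solution. Since $\sgn$ is non
  decreasing and $b_\nu \geq 0$ on $\mathcal{U}_U$, for all
  $\xi_0, \xi_1 \in \mathcal{U}_U$ and $k \in \R$ we have
  \[
    \sgn (\xi_0 - k) \int_{\xi_0}^{\xi_1} b_\nu \dd\xi
    \leq
    \int_{\xi_0}^{\xi_1} \sgn (\xi - k) \, b_\nu \dd\xi
    =
    \int_{\langle k,\xi_1 \rangle} b_\nu \dd\xi
    - \int_{\langle k,\xi_0 \rangle} b_\nu \dd\xi \,.
  \]
  Consequently, almost everywhere,
  \begin{equation}
    \label{eq:point}
    \partial_t |u_i - k|
    \leq
    \frac1h \sum_\nu
    \bigg(
    \int_{\langle k, u_i (t,x-h\nu) \rangle}
    - \int_{\langle k, u_i (t,x) \rangle}
    \bigg) \, b_\nu^{u (t)} (t,x,\xi) \dd\xi
    + \sgn (u_i - k) \, S^{u (t)} (t,x,u_i) \,.
  \end{equation}
  Multiply by $\psi$, integrate, and change $x$ into $x + h\nu$ in the
  first integral: the result is~\eqref{eq:Eh}. Next, take $k=0$, so
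  that all terms in~\eqref{eq:point} are integrable, and integrate in
  $x$ with the same change of variable. Since $|D^w_h 1| \leq NL$, we
  get
  \[
    \frac{\mathrm{d}}{\mathrm{d}t} \norm{u_i (t)}_{\Lp1}
    \leq
    N L \, \norm{u_i (t)}_{\Lp1} + \norm{\ell (t)}_{\Lp1} \,.
  \]
  As $L T_* \leq 1$, it follows that $\norm{u^h (t)}_1 \leq R$ on
  $[0,T_*]$.

  \paragraph{6: Existence.}
  We have $\tv (\bar u) \leq R$. So, by~\eqref{eq:stab}, the family
  $u^h$ is Cauchy in $X_{T_*}$ as $h \to 0$. Its limit $u$ satisfies
  $u (0) = \bar u$ and the bounds $U$ and $R$. Along a sequence,
  $u^h \to u$ also almost everywhere.

  By~\eqref{eq:conv}, $\theta * u^h$ and its gradient converge
  uniformly. Hence $a^{u^h (t)}$, $\nabla_x a^{u^h (t)}$ and
  $S^{u^h (t)}$ converge, locally uniformly in $(t,x,\xi)$, to the
  continuous functions $a^{u (t)}$, $\nabla_x a^{u (t)}$ and
  $S^{u (t)}$. By~\eqref{eq:D},
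  $D_h^{u^h (t)} \psi \to D_0^{u (t)} \psi$ in the same sense. We can
  thus pass to the limit in~\eqref{eq:Eh} whenever the set
  $\{u_i = k\}$ is negligible, which is the case for all but countably
  many $k$. For any other $k$, approach it from above and from below
  by values of the first kind, and average the two limit
  inequalities. The two limits of the sign have average
  $\sgn (u_i - k)$, so~\eqref{eq:Eh} holds with $h=0$ for this $k$
  too. Therefore $u$ solves~\eqref{eq:CP}.

  \paragraph{7: Bounds, Lipschitz Dependence and Uniqueness.}
  The numbers $T_*$, $U$ and $R$ depend on the datum only through
  $\bar{\mathcal{C}}$. Hence~\eqref{eq:TV} completes the required
  bounds, and~\eqref{eq:stab} with $h=h'=0$ is the Lipschitz
  estimate. Finally, any two solutions in $X_{T_*}$ with datum
  $\bar u$ are $0$-solutions for a suitably larger choice of $U$ and
  $R$. Steps~\textbf{1}--\textbf{4} hold for every such choice, so the
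  two solutions coincide by~\eqref{eq:stab}.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ACG}
A.~Aggarwal, R.~M. Colombo, and P.~Goatin.
Nonlocal systems of conservation laws in several space dimensions.
\emph{SIAM J. Numer. Anal.}, 53:963--983, 2015.

\bibitem{AHV}
A.~Aggarwal, H.~Holden, and G.~Vaidya.
Well-posedness and error estimates for coupled systems of nonlocal
conservation laws. arXiv:2308.01411, 2023.

\bibitem{BF}
A.~Beckers and J.~Friedrich.
Monotone-based numerical schemes for two-dimensional systems of
nonlocal conservation laws. arXiv:2601.20494, 2026.

\bibitem{BJ1}
F.~Ben Belgacem and P.-E. Jabin.
Compactness for nonlinear continuity equations.
\emph{J. Funct. Anal.}, 264:139--168, 2013.

\bibitem{BJ2}
F.~Ben Belgacem and P.-E. Jabin.
Convergence of numerical approximations to non-linear continuity
equations with rough force fields.
\emph{Arch. Ration. Mech. Anal.}, 234:509--547, 2019.

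\bibitem{Chodron}
A.~Chodron de Courcel.
Well-posedness of multidimensional nonlocal conservation laws with
nonlinear mobility and bounded force. arXiv:2512.13535, 2025.

\bibitem{CM}
R.~M. Colombo and F.~Marcellini.
Nonlocal systems of balance laws in several space dimensions with
applications to laser technology.
\emph{J. Differential Equations}, 259:6749--6773, 2015.
Numbering as in arXiv:1504.00163.

\bibitem{CMR}
R.~M. Colombo, M.~Mercier, and M.~D. Rosini.
Stability and total variation estimates on general scalar balance laws.
\emph{Commun. Math. Sci.}, 7:37--65, 2009.

\bibitem{CrandallMajda}
M.~G. Crandall and A.~Majda.
Monotone difference approximations for scalar conservation laws.
\emph{Math. Comp.}, 34:1--21, 1980.

\bibitem{CDL}
G.~Crippa and C.~De Lellis.
Estimates and regularity results for the DiPerna--Lions flow.
\emph{J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem{Kruzkov}
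S.~N. Kru\v zkov.
First order quasilinear equations with several independent variables.
\emph{Mat. Sb. (N.S.)}, 81(123):228--255, 1970.

\bibitem{Kuznetsov}
N.~N. Kuznetsov.
Accuracy of some approximate methods for computing the weak solutions
of a first-order quasi-linear equation.
\emph{USSR Comput. Math. Math. Phys.}, 16(6):105--119, 1976.

\bibitem{LM}
M.~L\'ecureux-Mercier.
Improved stability estimates for general scalar conservation laws.
\emph{J. Hyperbolic Differ. Equ.}, 8:727--757, 2011.
See also arXiv:1010.5116.

\bibitem{Marcellini}
F.~Marcellini.
On the stability of a model for the cutting of metal plates by means
of laser beams.
\emph{Appl. Math. Lett.}, 68:143--149, 2017.

\end{thebibliography}
}

\end{document}
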